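\documentclass{amsart}
\usepackage{amssymb}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Gm{\mathbb{G}_m}
\def\II{\mathbb{I}}
\def\Li{\mathbb{L}\mathrm{i}}
\def\CC{\mathcal{C}}
\def\CF{\mathcal{F}}
\def\CH{\mathcal{H}}
\def\CN{\mathcal{N}}
\def\CR{\mathcal{R}}
\def\CU{\mathcal{U}}
\def\Fx{F^\times}
\def\cub{\square}
\def\rB{\mathrm{B}}
\def\rH{\mathrm{H}}
\def\Sh{\mathrm{Sh}}
\def\id{\mathrm{id}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{Multiple polylogarithms, flat connections and algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangl, Goncharov and Levin lifted the multiple polylogarithms with generic arguments to the Bloch--Kriz Hopf algebra of a field. We give a short proof of their theorem, including the coproduct formula, the Hopf subalgebra and the Hodge realization, in every weight and depth. The cycles are the coefficients of one series, which solves a quadratic equation. Admissibility is a count of fibre dimensions, the boundary formula comes from a Bianchi identity, and the coproduct comes from the Leibniz rule. The proof uses no trees, polygons or dissections.
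\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Multiple polylogarithms}
The functions behind this paper are the series
$$
Li_{n_1,\dots,n_m}(z_1,\dots,z_m)=\sum_{0<k_1<\dots<k_m}\frac{z_1^{k_1}\cdots z_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}}\qquad(0<|z_i|<1).
$$
For a path $\gamma$ from $a_0$ to $a_{n+1}$ in $\C$, consider the iterated integral
$$
I_\gamma(a_0;a_1,\dots,a_n;a_{n+1})=\int_{0\le s_1\le\dots\le s_n\le1}\frac{d\gamma(s_1)}{\gamma(s_1)-a_1}\wedge\dots\wedge\frac{d\gamma(s_n)}{\gamma(s_n)-a_n}.
$$
Put $x_i=(z_i\cdots z_m)^{-1}$ and let $0^k$ denote a string of $k$ zeros. Along the straight path,
\begin{equation}\label{li}
Li_{n_1,\dots,n_m}(z_1,\dots,z_m)=(-1)^m I(0;x_1,0^{n_1-1},\dots,x_m,0^{n_m-1};1).
\end{equation}

\subsection{Iterated integrals and their coproduct}
Goncharov \cite{G1} refined each iterated integral to a framed mixed Hodge--Tate structure $I^\CH$. Such structures form a Hopf algebra, in which the elements $I=I^\CH$ satisfy
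\begin{multline}\label{coprod}
\Delta I(a_0;a_1,\dots,a_n;a_{n+1})=\\
\sum I(a_0;a_{i_1},\dots,a_{i_k};a_{n+1})\otimes\prod_{j=0}^k I(a_{i_j};a_{i_j+1},\dots,a_{i_{j+1}-1};a_{i_{j+1}}).
\end{multline}
The sum runs over all $0=i_0<i_1<\dots<i_{k+1}=n+1$, and $I(a;b)=1$.

\subsection{Multiple polylogarithms in the cycle Hopf algebra}
Let $F$ be any field, and let $\chi=\bigoplus_n\chi_n$ be the Hopf algebra which Bloch and Kriz \cite{BK} build from algebraic cycles over $F$. Call a sequence in $F$ {\bf generic} if no non-zero element occurs in it twice. For $z_1,\dots,z_m\in\Fx$, the sequence on the right of (\ref{li}) is generic exactly when $z_i\cdots z_k\ne1$ for all $i\le k$. In that case we also call $(z_1,\dots,z_m)$ generic.

We prove the main theorem of Gangl, Goncharov and Levin \cite{GGL}, together with their two comparison results, in the following form.

\begin{Theorem}\label{main}
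To each generic sequence in $F$ one can attach an explicit element $\II(a_0;a_1,\dots,a_n;a_{n+1})\in\chi_n$, whose leading term for $n\ge1$ is an admissible cycle of codimension $n$ in $(\P^1_F\setminus\{1\})^{2n-1}$. For generic arguments, define $\Li_{n_1,\dots,n_m}(z_1,\dots,z_m)$ by (\ref{li}) with $\II$ in place of $I$. Then:
\begin{enumerate}
\item[(i)] The elements $\II$ satisfy the coproduct formula (\ref{coprod}).
\item[(ii)] The subalgebra of $\chi$ generated by the elements $\Li$ contains all the elements $\II$, and is a Hopf subalgebra.
\item[(iii)] If $F\subset\C$, the Hodge realization of $\Li_{n_1,\dots,n_m}(z_1,\dots,z_m)$ is the Hodge multiple polylogarithm, given by (\ref{li}) with $I^\CH$ in place of $I$.
\end{enumerate}
\end{Theorem}

As in \cite[Theorem 7.1]{GGL}, the Hopf subalgebra is spanned by products of the generators. The realization in (iii) is the one defined by integration over chains; it is recalled in Section~\ref{review}.

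\subsection{Strategy}
We let the upper limit of integration be a variable $t$, and treat all sequences at once by using non-commuting symbols $e_a$, $a\in F$.

\begin{enumerate}
\item[1.] {\bf Families of cycles.} Contracting the $t$-line to the origin gives a homotopy operator $K$ on cycles depending on $t$. One inequality on fibre dimensions implies admissibility, and it is preserved by $K$ and by the products we need.

\smallskip
\item[2.] {\bf One equation.} Let $E=\sum_{a\ne0}\{a\}e_a$, where $\{a\}$ is the point $t=a$. Our cycles are the coefficients of the solution of
$$T=[t]\,e_0+K(E-T^2).$$
For a suitable derivation $\nabla$, the series $R=\nabla T+T^2-E$ satisfies $R=K[R,T]$. Hence $R=0$, and this is the boundary formula.

\smallskip
\item[3.] {\bf The bar construction.} The series $T$ gives matrices $A$ of cycles whose generic entries satisfy $\partial A+A^2=0$. The elements $\II$ are entries of $1+[A]+[A|A]+\cdots$. The coproduct, path composition and shuffle formulas all follow from the behaviour of this series under tensor products.

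\smallskip
\item[4.] {\bf Integrals.} Moving the cycles along a path gives a horizontal section of the connection defined by $A$. Its periods are the iterated integrals.
\end{enumerate}

\subsection{The structure of the paper}
Section~2 fixes conventions. Sections~3 and~4 carry out the first two steps. Parts (i), (ii) and (iii) of the theorem are proved in Sections~5, 6 and~7.

\smallskip
The cycles themselves are not new. In \cite{GGL} they are sums over trivalent trees, and the bar cocycles are sums over dissections of polygons. That paper treats multiple logarithms in detail and sketches the general case. Furusho and Jafari \cite{FJ} treat all generic sequences by a similar method.

The closest earlier work is Jafari's \cite{J}, which also covers some non-generic sequences. Up to signs, it contains our recursion written out coefficient by coefficient, and an inductive proof of the boundary formula. It returns to trees for admissibility. It defines the cocycles as sums over iterated cuts, and obtains their coproduct, path composition and shuffle formulas by three separate matchings of terms. Proposition~\ref{families} below replaces the trees, and Lemma~\ref{matrix} replaces the cuts and all three matchings.

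Several other ideas are borrowed. Soud\`eres \cite{S} used pull-back by multiplication, on equidimensional cycles with empty fibre at $0$, to construct cycles over $\P^1\setminus\{0,1,\infty\}$. The link between flat connections and the bar construction is standard; see \cite[Part IV]{KM}. Deducing (\ref{coprod}) from automorphisms of a path algebra which fix the $e_a$ is Goncharov's argument \cite{G1}, and his Hodge correlators \cite{G2} are an analytic counterpart of the series $T$. The chains in Section~7 are those of \cite[\S9]{BK}, \cite[\S9]{GGL} and \cite[\S7]{FJ}. No result of \cite{GGL,FJ,J,S} is used in our proofs.

\section{Background on cycles and the bar construction}

All cycles have rational coefficients. Put $\cub=\P^1_F\setminus\{1\}$. A {\bf face} of $\cub^n$ is obtained by setting some coordinates, possibly none, equal to $0$ or $\infty$. A cycle is {\bf admissible} when its intersection with every face is proper. We always work modulo the {\em sign relations}: exchanging two coordinates, or inverting one, multiplies a cycle by $-1$.

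Let $\CN^k(p)$ be the space of admissible cycles of codimension $p$ in $\cub^{2p-k}$. We call $k$ the degree and $p$ the weight. With the external product and the differential
$$\partial=\sum_i(-1)^{i-1}(\partial^i_0-\partial^i_\infty),$$
where $\partial^i_\varepsilon$ is restriction to $z_i=\varepsilon$, the sum $\CN$ of these spaces is a graded-commutative differential graded algebra (DGA). Its part of weight zero is $\Q$, and we write $\CN^+$ for its part of positive weight. The symbol $[f_1,\dots,f_n]$ denotes the cycle in $\cub^n$ parametrized by the functions $f_i$.

We use the following fact from intersection theory \cite[Chapters 7, 8]{Fu}. A cycle can be pulled back along a morphism of smooth varieties if the preimage of its support has the expected codimension, and such pull-backs are functorial.

By definition $\chi=\rH^0\rB(\CN)$, where $\rB$ is the bar construction. All our cocycles lie in the sub-bialgebra $\Sh=\bigoplus_k(\CN^1)^{\otimes k}$ of $\rB(\CN)$. On $\Sh$ the product is the shuffle product without signs, and the coproduct and differential are
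\begin{align*}
\Delta[c_1|\dots|c_k]&=\sum_i[c_1|\dots|c_i]\otimes[c_{i+1}|\dots|c_k],\\
d[c_1|\dots|c_k]&=\sum_i[c_1|\dots|\partial c_i|\dots|c_k]+\sum_i[c_1|\dots|c_ic_{i+1}|\dots|c_k].
\end{align*}

\section{Families of algebraic cycles}

Let $t$ be the coordinate on $\Gm\subset\A^1$. The empty set has dimension $-\infty$.

\begin{Definition}
Let $P\subset\Fx$ be finite. A {\bf family with singularities in $P$} is a cycle $Z$ on $\Gm\times\cub^n$, of some codimension $p$, whose support has fibres satisfying
\begin{equation}\label{dim}
\dim(|Z|_b\cap\Phi)\le\dim\Phi-p+\begin{cases}1,&b\in P,\\0,&b\notin P,\end{cases}
\end{equation}
for every geometric point $b$ of $\Gm$ and every face $\Phi$. Its degree is $2p-n$. It {\bf vanishes at $0$} if its support is closed in $\A^1\times\cub^n$.
\end{Definition}

Write $\CF_P$ for the space of these families modulo the sign relations, and $\CF_P^\circ$ for the subspace of those vanishing at $0$. Constant families give $\CN\subset\CF_\emptyset$. The graph $[t]\in\CF_\emptyset$ has degree $1$ and meets no proper face. For $a\in\Fx$, the point $\{a\}\subset\Gm\times\cub^0$ is an element of $\CF^\circ_{\{a\}}$ of degree $2$.

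Consider the flat morphism
$$\mu:\A^1\times\cub\to\A^1,\qquad\mu(t,z)=\frac t{1-z}.$$
For $Z\in\CF_P^\circ$, viewed as a cycle on $\A^1\times\cub^n$, put $KZ=(\mu\times\id)^*Z$, with $z$ as the first cubical coordinate. In terms of the parameter $s=\mu(t,z)$, this is $[1-t/s,Z(s)]$.

\begin{Proposition}\label{families}
\begin{enumerate}
\item The spaces $\CF_P$ and $\CF_P^\circ$ are complexes under $\partial$.
\item If $P\cap Q=\emptyset$, the fibre product over $\Gm$ gives a product $\CF_P\otimes\CF_Q\to\CF_{P\cup Q}$. It is associative and graded-commutative, and obeys the Leibniz rule. A product vanishes at $0$ if one of its factors does.
\item For $b\in\Fx\setminus P$, taking the fibre gives a map $\CF_P\to\CN$, $Z\mapsto Z(b)$, compatible with $\partial$ and with products. One has $\{b\}Z=\{b\}Z(b)$.
\item The operator $K$ maps $\CF_P^\circ$ to itself and lowers the degree by one. It satisfies
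$$\partial K+K\partial=\id,\qquad K^2=0,\qquad K(Zc)=(KZ)c\quad(c\in\CN).$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $P$ is finite, (\ref{dim}) implies
\begin{equation}\label{total}
\dim\big(|Z|\cap(\Gm\times\Phi)\big)\le\dim\Phi-p+1.
\end{equation}
So $Z$ meets faces properly, and its restrictions inherit (\ref{dim}). This gives (1).

The product is the pull-back of $Z\times Z'$ to the diagonal of $\Gm^2$. Fibre dimensions add, and no $b$ lies in both $P$ and $Q$. So $|Z|\times_{\Gm}|Z'|$ satisfies (\ref{dim}) for $P\cup Q$, hence also (\ref{total}), and all the intersections in (2) are proper. Those in (3) are proper by (\ref{dim}). The identities in (2) and (3) then express functoriality of pull-back. A limit point of $|Z|\times_{\Gm}|Z'|$ over $t=0$ projects to a limit point of each factor, which proves the assertion about vanishing.

For (4), note that $\mu=0$ on $\{t=0\}$ and on $\{z=\infty\}$, so $KZ$ misses both. Its restriction to $z=0$ is $Z$. For $b\ne0$, the map $\mu(b,\cdot)$ is an isomorphism $\cub\to\A^1$, so
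$$|KZ|_b\cap(\cub\times\Phi)\cong|Z|\cap(\Gm\times\Phi).$$
Thus (\ref{dim}) for $KZ$ follows from (\ref{dim}) and (\ref{total}) for $Z$, and $\partial KZ=Z-K\partial Z$. The cycle $K^2Z$ is symmetric in its first two cubical coordinates, so it is zero. The last identity holds because a constant factor is unaffected by $\mu$.
\end{proof}

\section{A series of cycles with decomposable boundary}

\subsection{The series}
A {\bf word} is a monomial $w=e_{a_1}\cdots e_{a_n}$, with letters $a_i\in F$ and length $|w|=n$. The empty word is $1$. A {\bf subword} is obtained by deleting any letters. We identify a word with its sequence of letters, and write $P(w)$ for its set of non-zero letters.

Let $\CR$ be the graded algebra of formal series $\sum Z_w\,w$, where $w$ runs over the generic words and $Z_w\in\CF_{P(w)}$. Words have degree $0$ and commute with coefficients. The product of $Zu$ and $Z'v$ is $ZZ'\,uv$ if $uv$ is generic, and zero otherwise. This makes sense because $P(u)\cap P(v)=\emptyset$ whenever $uv$ is generic. The operator $K$ acts coefficientwise on series whose coefficients vanish at $0$.

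\begin{Definition}
Put $\ell=[t]$ and $E=\sum_{a\ne0}\{a\}e_a$. Let $T=\sum T_w\,w\in\CR$ be the series of degree $1$, without constant term, such that
\begin{equation}\label{rec}
T=\ell e_0+K(E-T^2).
\end{equation}
\end{Definition}

This determines $T_w$ by induction on $|w|$. Indeed, the coefficient of $w$ in $T^2$ involves only shorter words. It vanishes at $0$, because $\ell^2=0$ and every other product $T_uT_v$ has a factor in the image of $K$. The family $T_w$ has codimension $|w|$.

\begin{Example}
For distinct $a,b\in\Fx$ we get $T_{e_a}=[1-t/a]$ and
$$T_{e_ae_b}=-\Big[1-\frac ts,1-\frac sa,1-\frac sb\Big],\qquad T_{e_ae_0}=-\Big[1-\frac ts,1-\frac sa,s\Big].$$
At $t=1$ the last one is Totaro's cycle for the dilogarithm of $1/a$. If $w$ has no zero letter, expanding (\ref{rec}) completely gives $(-1)^{|w|-1}$ times the tree sum of \cite[\S5]{GGL}. We shall not need this expansion.
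\end{Example}

\subsection{The boundary formula}
Let $\CU$ be the graded algebra of formal series in {\em all} words, with coefficients in $\CN$. Define elements of $\CU$ by
$$T(0)=0,\qquad T(b)=\sum_{we_b\ \text{generic}}T_w(b)\,w\quad(b\in\Fx).$$
Write $[x,y]=xy-yx$ for series $x,y$. Let $\nabla$ be the derivation of degree $1$ which is $\partial$ on coefficients and satisfies
$$\nabla e_a=[e_a,T(a)]\qquad(a\in F).$$
On words it only inserts letters. Hence it is defined, term by term, on both $\CU$ and $\CR$.

\begin{Proposition}\label{MC}
In $\CR$ one has $\nabla T+T^2=E$.
\end{Proposition}

\begin{proof}
Put $R=\nabla T+T^2-E$. For $a\ne0$, multiplication by $e_a$ kills all words containing $a$. So Proposition~\ref{families}(3) gives
$$\nabla E=\sum_{a\ne0}\{a\}[e_a,T(a)]=[E,T].$$
Since $\nabla(T^2)=[\nabla T,T]$ and $[T^2,T]=0$, we obtain the Bianchi identity
$$\nabla(T^2-E)=[R,T].$$
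By Proposition~\ref{families}(4) we have $\nabla K+K\nabla=\id$. Also $\nabla(\ell e_0)=0$. Applying $\nabla$ to (\ref{rec}) therefore gives $\nabla T=E-T^2+K[R,T]$, that is,
$$R=K[R,T].$$
As $T$ has no constant term, induction on the length of words shows that $R=0$.
\end{proof}

For $c\in F$ put $R_c=\nabla T(c)+T(c)^2\in\CU$. Then $R_0=0$. For $c\ne0$, the fibre of $\{a\}$ at $c$ is zero unless $a=c$. Taking fibres in Proposition~\ref{MC} thus shows:
\begin{equation}\label{fibre}
\text{if $ue_c$ is generic, the coefficient of $u$ in $R_c$ is zero.}
\end{equation}

\section{Cocycles in the bar construction and their coproduct}

\subsection{From matrices to the bar construction}
Let $A$ be a matrix with entries in $\CN^1$, indexed by words or by pairs of words. Assume that each column has finitely many non-zero entries, and that $A_{vw}=0$ unless $v$ is shorter than $w$. Put
$$G(A)=1+[A]+[A|A]+\cdots.$$
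Thus for $v\ne w$ the entry $G(A)_{vw}\in\Sh$ is the sum of all $[A_{vu_1}|A_{u_1u_2}|\dots|A_{u_kw}]$, $k\ge0$.

\begin{Lemma}\label{matrix}
\begin{enumerate}
\item $dG(A)=\sum[A|\dots|A|\,\partial A+A^2\,|A|\dots|A]$.
\item $\Delta G(A)_{vw}=\sum_uG(A)_{vu}\otimes G(A)_{uw}$.
\item $G(A\otimes1+1\otimes A')=G(A)\otimes G(A')$, where entries on the right are multiplied by the shuffle product.
\item If $M$ is a rational matrix with finite columns and $AM=MA'$, then $G(A)M=MG(A')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (1) and (2) restate the definitions of $d$ and $\Delta$. Expanding the left side of (3) means choosing which slots come from $A$ and which from $A'$, and these choices are the shuffles. For (4), move $M$ across the slots one at a time.
\end{proof}

\subsection{The cocycles}
For $a,b\in F$ and homogeneous $x\in\CU$, put
$$\nabla_{ab}\,x=\nabla x+T(a)\,x-(-1)^{\deg x}x\,T(b).$$
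Directly from the definitions,
\begin{equation}\label{leibniz}
\nabla_{ac}(xy)=(\nabla_{ab}\,x)\,y+(-1)^{\deg x}x\,\nabla_{bc}\,y,\qquad\nabla_{aa}\,e_a=0.
\end{equation}
Define a matrix $A^{ab}$ by $\nabla_{ab}\,v=-\sum_wA^{ab}_{vw}\,w$. Its entry $A^{ab}_{vw}$ lies in $\CN^1(|w|-|v|)$, and it is zero unless $v$ is a proper subword of $w$.

\begin{Definition}
Let $G^{ab}=G(A^{ab})$, and let $\II(a;w;b)=G^{ab}_{1,w}\in\Sh$.
\end{Definition}

For $w\ne1$, the leading term of $\II(a;w;b)$, meaning its component with one slot, is the coefficient of $w$ in $T(b)-T(a)$.

\begin{Example}
For distinct $a,b\in F\setminus\{0,1\}$ we recover the double logarithm of \cite[\S9.3]{GGL}:
$$\II(0;a,b;1)=\big[T_{e_ae_b}(1)\big]+\big[1-\tfrac1a\,\big|\,1-\tfrac1b\big]-\big[1-\tfrac1a\,\big|\,1-\tfrac ab\big]+\big[1-\tfrac1b\,\big|\,1-\tfrac ba\big].$$
\end{Example}

\begin{Proposition}\label{cocycle}
If $(a;w;b)$ is generic, then $G^{ab}_{vw}$ is a cocycle for every $v$. In particular $\II(a;w;b)$ defines an element of $\chi_{|w|}$.
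\end{Proposition}

\begin{proof}
Write $A=A^{ab}$. The coefficient of $w$ in $\nabla_{ab}^2\,v$ is $-(\partial A+A^2)_{vw}$. Genericity passes to subwords, so by Lemma~\ref{matrix}(1) it is enough to show that this coefficient is zero.

For any $c,c'\in F$ we have $\nabla_{cc'}^2\,1=\nabla_{cc'}\big(T(c)-T(c')\big)=R_c-R_{c'}$. By (\ref{leibniz}), the squares of our operators obey the Leibniz rule without signs, and $\nabla_{cc}^2\,e_c=0$. Apply this to
\begin{equation}\label{word}
v=1\cdot e_{c_1}\cdot1\cdots1\cdot e_{c_k}\cdot1,\qquad c_0=a,\quad c_{k+1}=b.
\end{equation}
We get
$$\nabla_{ab}^2\,v=\sum_{i=0}^ke_{c_1}\cdots e_{c_i}\,(R_{c_i}-R_{c_{i+1}})\,e_{c_{i+1}}\cdots e_{c_k}.$$
If a word $u$ in the middle factor contributes to $w$, then $(c_i;u;c_{i+1})$ is a subsequence of $(a;w;b)$, hence generic. Its contribution is zero by (\ref{fibre}).
\end{proof}

\subsection{The coproduct and the relations}

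\begin{Proposition}\label{relations}
The elements $\II$ satisfy (\ref{coprod}) in $\Sh$. They also satisfy
\begin{align}
\II(a;w;c)&=\sum_{w=uv}\II(a;u;b)\,\II(b;v;c),\label{path}\\
\II(a;u;b)\,\II(a;v;b)&=\sum_{\text{\rm shuffles $w$ of $u,v$}}\II(a;w;b).\label{shuffle}
\end{align}
\end{Proposition}

\begin{proof}
Write $G^{ab}(v)=\sum_wG^{ab}_{vw}\,w$ and $\II_{ab}=G^{ab}(1)$. By (\ref{leibniz}), concatenation of words intertwines $A^{ab}\otimes1+1\otimes A^{bc}$ with $A^{ac}$, and the row of $A^{aa}$ indexed by $e_a$ is zero. So Lemma~\ref{matrix}(3),(4) gives
$$G^{ac}(uv)=G^{ab}(u)\,G^{bc}(v),\qquad G^{aa}(e_a)=e_a.$$
The case $u=v=1$ is (\ref{path}). For $v$ as in (\ref{word}) we obtain
$$G^{ab}(v)=\II_{ac_1}\,e_{c_1}\,\II_{c_1c_2}\cdots e_{c_k}\,\II_{c_kb}.$$
Substituting this into $\Delta\II(a;w;b)=\sum_v\II(a;v;b)\otimes G^{ab}_{vw}$, which is Lemma~\ref{matrix}(2), gives (\ref{coprod}).

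For (\ref{shuffle}), note that $Zx\cdot Z'y+Z'y\cdot Zx=ZZ'[x,y]$ for families $Z,Z'$ of degree $1$ and polynomials $x,y$ in the $e_a$. Genericity does not depend on the order of the letters. So induction in (\ref{rec}) shows that $T$, and hence each $T(c)$, is a Lie series. Let $\sigma$ be the algebra map with $\sigma(e_c)=e_c\otimes1+1\otimes e_c$; Lie series are primitive for $\sigma$. On words, $\nabla_{ab}$ is the sum of a derivation taking each $e_c$ to a primitive element and of two multiplications by primitive elements. Hence $\sigma$ intertwines $A^{ab}$ with $A^{ab}\otimes1+1\otimes A^{ab}$. Lemma~\ref{matrix}(3),(4) now gives $\sigma\II_{ab}=\II_{ab}\otimes\II_{ab}$, which is (\ref{shuffle}).
\end{proof}

If the sequence on the left of (\ref{coprod}) is generic, so are all those on the right. Thus Propositions~\ref{cocycle} and~\ref{relations} prove Theorem~\ref{main}(i).

\section{The Hopf subalgebra of multiple polylogarithms}

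The coproduct involves arbitrary endpoints, whereas (\ref{li}) uses only $0$ and $1$. To pass between them we need invariance under scaling.

Call a word {\bf convergent} if it does not begin with $e_0$. By (\ref{leibniz}) we have $\nabla_{0b}(e_0u)=e_0\nabla_{0b}\,u$. Therefore:
\begin{equation}\label{conv}
\text{if $v$ is convergent and $A^{0b}_{uv}\ne0$, then $u$ is convergent.}
\end{equation}

\begin{Lemma}\label{scale}
Let $b,\lambda\in\Fx$, and let $w$ be convergent with $(0;w;b)$ generic. Let $\lambda w$ be obtained by multiplying each letter by $\lambda$. Then $\II(0;\lambda w;\lambda b)=\II(0;w;b)$ in $\chi$.
\end{Lemma}

\begin{proof}
We may assume $\lambda\ne1$. Sections~4 and~5 apply to any closed $\ell\in\CF_\emptyset$ of degree and weight $1$. Let $J(\ell)\in\chi$ be the resulting class of $\II(0;w;b)$. Pull-back by $t\mapsto\lambda t$ commutes with $K$ and takes $\{\lambda a\}$ to $\{a\}$. Hence $\II(0;\lambda w;\lambda b)=J([\lambda t])$. We show that
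$$J([\lambda t])=J([t]+[\lambda])=J([t]).$$

{\em First equality.} Let $h$ be the divisor in $\Gm\times\cub^2$ with equation
$$z_2(z_1-1)(z_1-\lambda t)=(z_1-t)(z_1-\lambda).$$
Each fibre is a curve which misses $z_1=0,\infty$ and meets $z_2=0,\infty$ in finite sets. So $h\in\CF_\emptyset$, and $\partial h=[\lambda t]-[t]-[\lambda]$.

Let $\Omega=\Q[y]\oplus\Q[y]\,dy$ be the de Rham algebra of a line. Proposition~\ref{families} persists after tensoring with $\Omega$, with the usual sign rule. So we can perform the construction with the closed element $\ell=[t]+[\lambda]+\partial(yh)$ of $\Omega\otimes\CF_\emptyset$, where $\partial$ is now the total differential. This gives a class in $\rH^0\rB(\Q\oplus\Omega\otimes\CN^+)$, whose values at $y=0$ and $y=1$ are $J([t]+[\lambda])$ and $J([\lambda t])$. The inclusion $\CN\to\Q\oplus\Omega\otimes\CN^+$ is a quasi-isomorphism, so it induces an isomorphism on $\rH^0\rB$. Both evaluations are left inverse to it, so they agree on $\rH^0\rB$.

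{\em Second equality.} Put $c=[\lambda]$. Let $T$ be the series for $\ell=[t]$, and put $Y=T-\ell e_0$. Then $(T+ce_0)^2=T^2+[Y,e_0]\,c$, and $KY=0$ because $K^2=0$. Hence $T+ce_0$ solves (\ref{rec}) for $\ell+c$. This change adds $c[v,e_0]$ to $\nabla v$ for each word $v$, and it adds $ce_0$ to $T(b)$. So it adds $-c\,e_0v$ to $\nabla_{0b}\,v$. The entries of $A^{0b}$ between convergent words are therefore unchanged. By (\ref{conv}), these are the only entries occurring in $\II(0;w;b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $H\subset\chi$ be the subalgebra generated by all the generic $\II(a;w;b)$. By (i) it is a connected graded sub-bialgebra, hence a Hopf subalgebra. We reduce its generators to the elements $\Li$.

Apply (\ref{path}) in the form $\II_{0a}\II_{ab}=\II_{0b}$, and note that $\II_{00}=1$. By induction on $|w|$, the generic $\II(0;w;b)$ with $b\ne0$ generate $H$.

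If $v$ is convergent and $k\ge1$, the shuffles of $e_0$ with $e_0^{k-1}v$ consist of $k$ copies of $e_0^kv$ and of words with fewer initial zeros. By (\ref{shuffle}), we therefore need only $w=e_0$ and convergent $w$.

The element $\II(0;0;b)=[b]$ is zero for $b=1$, and equals $-\Li_1(1-b)$ otherwise. For convergent $w\ne1$, Lemma~\ref{scale} gives $\II(0;w;b)=\II(0;b^{-1}w;1)$. Up to sign this is an element $\Li$ with generic arguments.
\end{proof}

\section{The integrals attached to the cycles}

\subsection{Review of the Hodge realization}\label{review}
Let $F\subset\C$. The realization used in \cite{GGL} is that of \cite[\S8]{BK}, which presupposes a suitable complex of topological chains. We use its unconditional form, due to Hanamura, Kimura and Terasoma \cite{HKT}; see \cite[\S3]{Ki} for a summary. The facts quoted here serve only to define the realization.

Consider rational semi-algebraic chains in $\P^1(\C)^N$, modulo those lying outside $\cub^N$, with topological boundary $\delta$. A chain $\eta$ is admissible if $\eta$ and $\delta\eta$ meet each face of $\cub^N$ of codimension $j$ in real codimension at least $2j$. Let $\CC^k$ be the sum over $N$ of the spaces of admissible chains of dimension $N-k$, modulo the sign relations. The following is proved in \cite[\S\S3--5]{HKT}.

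\begin{enumerate}
\item[(a)] Cap product with the Thom classes of the faces extends $\partial$ to $\CC$. With the differential $d=\partial+(-1)^N\delta$ and the action $c\,\eta=c\times\eta$, the space $\CC$ is a differential graded $\CN$-module.
\item[(b)] For $\eta\in\CC^0$ the integral
$$r(\eta)=\frac{(-1)^{N(N-1)/2}}{(2\pi i)^N}\int_\eta\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_N}{z_N}$$
converges, and it defines a map of differential graded modules $\CC\to\C$.
\item[(c)] The image of $r\otimes\id:\rH^0\rB(\CC,\CN)\to\C\otimes\chi$ is a rational structure. With the filtrations for which $\C\otimes\chi_p$ has type $(p,p)$, it is a possibly infinite-dimensional mixed Hodge--Tate structure. Its rational graded piece of weight $2p$ is $\chi_p$.
\end{enumerate}
Here we put the chains on the left of the bars, as in \cite{GGL}; reversing the bars gives the convention of \cite{HKT}. For $\eta\in\CC^0$ and $g=[c_1|\dots|c_k]\in\Sh$, the differential is
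\begin{equation}\label{bard}
d(\eta\otimes g)=d\eta\otimes g-c_1\eta\otimes[c_2|\dots|c_k]-\eta\otimes dg.
\end{equation}

Put $\tau=-2\pi i$. The {\bf Hodge realization} of $f\in\chi_n$ is the structure in (c) twisted by $\Q(n)=\tau^n\Q$, framed by $\tau^nf$ and by the counit. Framed structures related by a morphism respecting the frames are identified. The sign of $\tau$ is the normalization under which $[a]\in\chi_1$ realizes to $\log a$.

\subsection{Chains swept out along a path}
Fix a convergent word $w$ of length $n\ge1$ with $(0;w;1)$ generic. Put $X=\C^\times\setminus P(w)$. Let $\gamma$ be a piecewise linear path from $0$ to $1$ with $\gamma((0,1])\subset X$.

Let $Z_j\in\CF_{P(w)}$ be families in $\cub^{N_j}$, for $1\le j\le k$, and suppose that $Z_1$ vanishes at $0$. We denote by $\langle Z_1,\dots,Z_k\rangle$ the chain swept out by
$$Z_1(\gamma(s_1))\times\dots\times Z_k(\gamma(s_k)),\qquad s\in\Sigma=\{0<s_1\le\dots\le s_k\le1\}.$$
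Its precise definition is given in the next proof. Products of families are taken over $X$.

\begin{Lemma}\label{sweep}
This chain is admissible, and
\begin{align*}
\partial\langle Z_1,\dots,Z_k\rangle&=\sum_{j=1}^k(-1)^{N_1+\dots+N_{j-1}}\langle\dots,\partial Z_j,\dots\rangle,\\
\delta\langle Z_1,\dots,Z_k\rangle&=\sum_{j=1}^{k-1}(-1)^{j-1}\langle\dots,Z_jZ_{j+1},\dots\rangle+(-1)^{k-1}\langle Z_1,\dots,Z_{k-1}\rangle\times Z_k(1).
\end{align*}
\end{Lemma}

\begin{proof}
Let $Z=Z_1\times\dots\times Z_k$, a cycle of codimension $p$ in $X^k\times\cub^N$. Let $L\subset\Sigma\times\cub^N$ be the preimage of its support under $\gamma^k\times\id$. By (\ref{dim}), $L$ has real codimension at least $2p$ in every product of a face of $\Sigma$ and a face of $\cub^N$.

Pull back the cohomology class of $Z$, with supports, and cap it with the orientation class of $\Sigma\times\cub^N$. The result is a Borel--Moore class on $L$, relative to the part over the boundary of $\Sigma$. Its degree is at least $\dim L$, so it is represented by a unique semi-algebraic chain. Since $Z_1$ vanishes at $0$, the set $L$ has no limit point with $s_1=0$ in $\overline\Sigma\times\cub^N$. Thus $L\to\cub^N$ is proper, and we define $\langle Z_1,\dots,Z_k\rangle$ as the direct image. The bounds on the codimension of $L$ give admissibility.

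The operators $\partial$ and $\delta$ amount to restricting the pulled-back class to the facets of $\cub^N$ and of $\Sigma$, respectively. Cycle classes commute with restriction when the intersection is proper \cite[\S19.2]{Fu}, and the restricted classes again determine unique chains. The facets of $\Sigma$ are $s_j=s_{j+1}$ and $s_k=1$. For the orientation $ds_1\wedge\dots\wedge ds_k$ they carry the signs shown.
\end{proof}

Let $V$ be the set of convergent subwords of $w$, including $1$. Write $A=A^{01}$ and $G=G^{01}$. Define row vectors indexed by $V$, with entries in $\CC^0$, by
$$\xi_k=\langle\underbrace{T,\dots,T}_k\rangle,\qquad\xi=\sum_{k\ge0}(-1)^{k(k+1)/2}\,\xi_k.$$
Thus the entry of $\xi_k$ at $v$ is $\sum_{v=v_1\cdots v_k}\langle T_{v_1},\dots,T_{v_k}\rangle$, a chain in $\cub^{2|v|-k}$, and $\xi_0$ is the empty word. The first factor $T_{v_1}$ vanishes at $0$ because $v$ is convergent. By (\ref{conv}), we may form $(\xi A)_v=\sum_uA_{uv}\,\xi_u$ for $v\in V$.

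\begin{Proposition}\label{horizontal}
One has $d\xi=\xi A$, and $r(\xi_v)=\tau^{-|v|}I_\gamma(0;v;1)$ for $v\in V$.
\end{Proposition}

\begin{proof}
Over $X$, the coefficients of $E$ at subwords of $w$ vanish. So we may substitute $T^2=-\nabla T$ in Lemma~\ref{sweep}, which gives
$$\delta\xi_{k+1}=-\sum_{j=1}^k(-1)^{j-1}\langle T,\dots,\nabla T,\dots,T\rangle+(-1)^k\xi_k\times T(1),$$
with $\nabla T$ in the $j$th place. The terms in which $\nabla$ acts on coefficients add up to $-\partial\xi_k$. Every other term contains a constant cycle of degree $1$, and the factor $(-1)^{j-1}$ or $(-1)^k$ is the sign for moving it in front of the preceding copies of $T$. These terms therefore apply the operator $u\mapsto-\nabla u+u\,T(1)=\sum_vA_{uv}\,v$ to the words of $\xi_k$. Hence
$$\partial\xi_k+\delta\xi_{k+1}=\xi_kA.$$
Multiply by $(-1)^{k(k+1)/2}$ and sum over $k$. Since $d=\partial+(-1)^k\delta$ on $\xi_k$, we get $d\xi=\xi A$.

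The variety supporting $T_{v_1}\times\dots\times T_{v_k}$ has complex dimension $|v|$. So the entry of $\xi_k$ at $v$ lies in a subvariety of $\cub^{2|v|-k}$ of dimension at most $|v|$. For $k<|v|$ the holomorphic volume form vanishes there. For $k=|v|$, the coordinates are $z_j=1-\gamma(s_j)/a_j$ for the non-zero letters $a_j$ of $v$, and $z_j=\gamma(s_j)$ for the zero letters. In both cases $dz_j/z_j=d\gamma(s_j)/(\gamma(s_j)-a_j)$. The signs in $\xi$ and in $r$ multiply to $(-1)^k$, which proves the second formula.
\end{proof}

\subsection{The Hodge realization of the cycles}
We recall the definition of $I^\CH(0;w;1)$; see \cite{G1,DG}. Let $\Pi$ be the complex vector space on the words of length at most $n$ with letters in $P(w)\cup\{0\}$. Its filtrations are those for which a word $v$ has type $(-|v|,-|v|)$. Its rational structure is spanned by the series
$$J_\gamma=\sum_vI_\gamma(0;v;1)\,v,$$
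where $\gamma$ runs over the homotopy classes of paths in $X$ from a tangential base point at $0$ to $1$. These classes have piecewise linear representatives. The integrals are regularized when $v$ begins with $e_0$. Then $I^\CH(0;w;1)$ is $\Pi$, framed by the empty word and by the functional ``coefficient of $w$''.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Proposition~\ref{cocycle}, there is a linear map
$$\varphi:\Pi\to\C\otimes\chi,\qquad v\mapsto\tau^{n-|v|}\,G_{vw}.$$
By (\ref{conv}) it kills all words outside $V$. It preserves both filtrations once the target is twisted by $\Q(n)$. It respects the frames, since $\varphi(1)=\tau^n\,\II(0;w;1)$ and the counit of $\varphi(v)$ is the coefficient of $w$ in $v$.

It remains to check the rational structures. Since $G=1+[A|G]$, formula (\ref{bard}) and Proposition~\ref{horizontal} give
$$d\sum_{v\in V}\xi_v\otimes G_{vw}=\sum_{v\in V}(d\xi-\xi A)_v\otimes G_{vw}=0.$$
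The image of this cocycle under $r\otimes\id$ is
$$\sum_{v\in V}\tau^{-|v|}I_\gamma(0;v;1)\,G_{vw}=\tau^{-n}\varphi(J_\gamma).$$
So $\varphi(J_\gamma)$ is rational in the twisted structure, for every $\gamma$. Hence $\varphi$ is a morphism of framed mixed Hodge structures, and $\II(0;w;1)$ realizes to $I^\CH(0;w;1)$. Taking for $w$ the word in (\ref{li}) completes the proof.
\end{proof}

\end{document}
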